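\documentclass[onecolumn,aps,amsmath,amssymb,prb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Extended Particles with Sitewise Disorder: The Exact Exponent of the Stationary Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hard rods of length $d$ which hop on a ring of $L$ sites with quenched random forward and backward rates. Juh\'asz, Santen and Igl\'oi predicted that the stationary current vanishes as $J\sim L^{-z/(1+d)}$, where $z$ is the dynamical exponent of one random walker. We prove that $J=L^{-1/\kappa_d+o(1)}$, with $\kappa_d$ given by an explicit convex optimization problem in $d$ variables, and we obtain both tails of the distribution of $J$ on the logarithmic scale. The result agrees with the prediction for $d=1$. For every $d\ge2$ it contradicts it: the current is smaller by a power of $L$, and $\kappa_d$ grows like $\ln d$ rather than linearly. The reason is that a hole in a jam samples the disorder on only one of $d$ sublattices. Closed formulas are given for binary disorder.
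\end{abstract}

\maketitle

\section{Introduction}

A driven lattice gas in one dimension has no way around an obstacle, so its transport is controlled by rare regions of the medium. The effect is strongest when the local bias has a random sign. One particle is then a random walker in a random potential. In a sample of length $L$ it meets a barrier of height about $z\ln L$ and waits there for a time of order $L^z$ \cite{solomon,kks}.

The exclusion process in such a medium was studied by Tripathy and Barma \cite{tb} and by Krug \cite{krug}. Juh\'asz, Santen and Igl\'oi \cite{jsi05,jsi} argued that the highest barrier is half filled, as in the solvable homogeneous chain with reversed bias \cite{bece}. This led them to a stationary current $J\sim L^{-z/2}$ with Fr\'echet statistics. For particles covering $d$ sites, which are used as models of ribosomes and motor proteins \cite{mgp,lc}, they balanced the escape rates of particles and holes at the highest barrier and obtained the general law \cite{jsi}
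\begin{equation}
J\sim L^{-z/(1+d)} .\label{pred}
\end{equation}
The trap picture was later extended to other coupled particles \cite{j07} and examined in mean field theory \cite{j11}.

The rigorous literature known to us concerns $d=1$. Chayes and Liggett \cite{cl} showed that no stationary state of the infinite chain carries a current. Schmid \cite{schmid} and Lacoin and Yang \cite{ly} bounded mixing times on a segment. Ref.~\onlinecite{ly} is the closest to the present work. It bounds the flow through the deepest trap from above, with the exponent $z/2$, and conjectures that the resulting bound on the mixing time is sharp.

Here we determine the exponent for every $d$ by proving matching upper and lower bounds. We find $J=L^{-1/\kappa_d+o(1)}$, where
\begin{equation}
z\kappa_d\le 1+\Big(1+\frac12+\dots+\frac1d\Big),\label{harm}
\end{equation}
with equality for $d=1$. Thus Eq.~(\ref{pred}) fails for all $d\ge2$. The exponent is not even a function of $z$ and $d$ alone.

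The model and the two theorems are stated in Sec.~\ref{model}. Sec.~\ref{single} explains the mechanism and analyzes the optimization problem behind $\kappa_d$. The bounds on the current are proved in Sec.~\ref{many}, and the exponent is evaluated in Sec.~\ref{size}. We close with a discussion.

\section{Model}\label{model}

There are $N$ non-overlapping rods on a ring of $L$ sites. A rod at position $x$ covers the sites $x,\dots,x+d-1$, and an uncovered site is called a hole. Unless it is blocked, a rod hops from $x$ to $x+1$ with rate $p_x$ and from $x+1$ to $x$ with rate $q_x$. We call either move a hop across bond $x$. As in Ref.~\onlinecite{jsi}, a single rod performs the same walk for every $d$. We fix $d$ and let $L\to\infty$ with $dN/L\to\rho\in(0,1)$. The chain is irreducible, and $J$ denotes the stationary net number of forward hops across a bond per unit time. It is the same for all bonds.

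The pairs $(p_x,q_x)$ are independent and identically distributed, with values in $[p_*,1]^2$ for some $p_*>0$. The symbols $\PP$ and $\EE$ refer to this disorder. Put $\xi_x=\ln(q_x/p_x)$, so that $|\xi_x|\le A:=\ln(1/p_*)$. The potential is defined by $U_{x+1}-U_x=\xi_x$. We assume that the average bias points to the right and that reversed bonds occur:
\begin{equation}
v:=-\EE\,\xi>0,\qquad \PP(\xi>0)>0 .
\end{equation}
The function
\begin{equation}
F(\theta)=\ln\EE\,e^{\theta\xi}
\end{equation}
is then smooth and strictly convex, with $F'(0)=-v$. It has exactly two zeros, $0$ and $\lambda=1/z>0$.

For real $M_1,\dots,M_d$ and $M_0=0$ set
\begin{equation}
\Phi_k=\sum_{i=0}^{k-1}F(M_k-M_i),
\end{equation}
and define
\begin{equation}
\theta_d=\max\{M_d:\ \Phi_1\le0,\dots,\Phi_d\le0\},\qquad \kappa_d=\lambda+\theta_d .\label{kappa}
\end{equation}

\begin{theorem}\label{main}
For every $d\ge1$, $\rho\in(0,1)$ and $\alpha>0$,
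\begin{equation}
\PP\big(J>L^{-\alpha}\big)=\exp\big(-L^{\,1-\kappa_d\alpha+o(1)}\big).\label{law}
\end{equation}
In particular, $J=L^{-1/\kappa_d+o(1)}$ with probability tending to one.
\end{theorem}

Eq.~(\ref{law}) is the logarithmic form of a Fr\'echet law for $1/J$, with shape parameter $\kappa_d$ in place of $(1+d)/z$.

\begin{theorem}\label{exponent}
(a) We have $\theta_1=\lambda$, and $\lambda<\theta_d\le\lambda\sum_{k=1}^d1/k$ for $d\ge2$.

(b) Let $\theta_{\min}$ be the minimum point of $F$, and let $\theta^*$ be the largest root of $F(\theta)+(d-1)F(\theta_{\min})=0$. Then $\theta_d\le\theta^*$, with equality if $\theta^*-\theta_{\min}\le\lambda$.

(c) As $d\to\infty$, $\kappa_d/\ln d\to1/\gamma$, where $\gamma$ is the unique positive root of $\int_0^\infty F(\theta)e^{-\gamma\theta}d\theta=0$.
\end{theorem}

Below, $C$ denotes constants that depend only on $d$, $\rho$ and the distribution of the rates.

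\section{Single particle and single hole motion -- the concept of sublattice potentials}\label{single}

\subsection{A special landscape}

A rod that runs through an empty region crosses consecutive bonds and feels the potential $U$. A hole that runs to the left through a jam moves $d$ sites at each hop. The bonds it uses form an arithmetic progression of step $d$, so it feels the partial sums of $\xi$ along one sublattice. The next hole uses the next sublattice. Hence $d$ successive holes move in $d$ independent potentials, and they interact only because they cannot overtake each other.

As an illustration take $d=2$, with a jam whose first rod is at the origin. Let $\xi_x=a>0$ for $0\le x<n$ and for even $x\in[-2n,0)$, and let $\xi_x=0$ for odd $x\in[-2n,0)$. No forward hop in this region lowers the energy. The first rod must pay $na$ to get out, and so must the first hole. The total rise of $U$ is only $2na$, so the activation energy is one half of the barrier height. Eq.~(\ref{pred}) rests on the fraction $1/3$, which is correct for a uniform ramp.

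The height of $U$ therefore does not determine the capacity of a trap. One must find the most probable landscape with a given activation energy $h$. It will turn out that stopping the rods has probability about $e^{-\lambda h}$ and stopping the holes has probability about $e^{-\theta_dh}$. The rest of this section provides the facts about Eq.~(\ref{kappa}) that are needed to prove this.

\subsection{General form of disorder}

Let $\overline M_k$ be the mean of $M_0,\dots,M_{k-1}$. By Jensen's inequality, $\Phi_k\le0$ implies
\begin{equation}
0\le M_k-\overline M_k\le\lambda .\label{jensen}
\end{equation}
The feasible set is thus compact and the maximum is attained. In this section and the next, $M$ is a fixed maximizer and $m_k=M_k-M_{k-1}$.

The constraints are convex, and all are strict at $M_k=k\epsilon$ for small $\epsilon>0$. The Kuhn--Tucker theorem \cite{rock} then gives multipliers $\beta_k\ge0$ with $\beta_k\Phi_k=0$ and $\sum_k\beta_k\nabla\Phi_k=\nabla M_d$. Put
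\[
g_k(t)=\sum_{i=0}^{k-1}F(t-M_i),\qquad \sigma_k=g_k'(M_k),\qquad W_k(t)=\sum_{j=k+1}^d\beta_jF'(M_j-t).
\]
Note that $g_k(M_k)=\Phi_k$ and $g_k(M_{k-1})=\Phi_{k-1}$, with $\Phi_0=0$. The gradient condition gives
\begin{equation}
\beta_d\sigma_d=1,\qquad W_k(M_k)=\beta_k\sigma_k\quad(1\le k<d),\qquad W_0(0)=1 ,\label{kkt}
\end{equation}
where the last equation follows by summing the others. In particular $\beta_d>0$, so $W_k$ is strictly decreasing for $k<d$. The scalar product of the gradient condition with $M$, together with $\beta_k\Phi_k=0$, gives
\begin{equation}
\sum_{k=1}^d\beta_k\sum_{i=0}^{k-1}\big[(M_k-M_i)F'(M_k-M_i)-F(M_k-M_i)\big]=\theta_d .\label{cost}
\end{equation}

\begin{lemma}\label{order}
For $1\le k\le d$ we have $0\le m_k\le\lambda$, and $\sigma_k>0$ whenever $\beta_k>0$.
\end{lemma}

\pf We prove $m_k\ge0$ and the claim on $\sigma_k$ by induction. By Eq.~(\ref{kkt}) and the induction hypothesis, $W_{k-1}(M_{k-1})\ge0$.

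If $\beta_k=0$, then $k<d$, $W_k=W_{k-1}$ and $W_k(M_k)=0$. Hence $M_k\ge M_{k-1}$.

If $\beta_k>0$, then $g_k(M_k)=0\ge g_k(M_{k-1})$. We first show that $\sigma_k>0$. For $m_k>0$ this follows from strict convexity, and for $k=d$ from Eq.~(\ref{kkt}). For $m_k\le0$ and $k<d$ we have $F'(m_k)<0$, so
\[
\beta_k\sigma_k=W_k(M_k)\ge W_k(M_{k-1})=W_{k-1}(M_{k-1})-\beta_kF'(m_k)>0 .
\]
Since $\sigma_k>0$, the function $g_k$ is positive to the right of $M_k$. This excludes $M_{k-1}>M_k$.

Finally, $m_k>\lambda$ would make every term of $\Phi_k$ positive. \eop

The next lemma will show that the holes cannot be stopped at a cost lower than $\theta_dh$. For $I\subset\{1,\dots,d\}$ put $t_i(I)=\sum_{k\in I,\,k\ge i}m_k$.

\begin{lemma}\label{subsets}
For every $I$ and every $0\le a<d$, we have $\sum_{i=a+1}^dF(t_i(I))\le0$.
\end{lemma}

\pf Let $G(I)=\sum_{i=1}^dF(t_i(I))$. The numbers $t_i(I)$ are nonnegative and nonincreasing in $i$. Either $t_{a+1}(I)\le\lambda$ and all terms with $i>a$ are nonpositive, or all terms with $i\le a$ are positive. It therefore suffices to prove $G(I)\le0$.

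Write $[k]=\{1,\dots,k\}$, so that $G([k])=\Phi_k\le0$. Each term of $G$ is a convex function of a nonnegative additive set function. Hence
\[
G(I)+G(I')\le G(I\cap I')+G(I\cup I').
\]
Call $k$ active if $k=0$ or $\beta_k>0$. For active $k$ we have $G([k])=0$, and so $G(I)\le G(I\cap[k])+G(I\cup[k])$. By induction over the active indices, the last of which is $d$, it is enough to treat $[k]\subset I\subset[n]$ for consecutive active indices $k<n$.

For $k<j<n$, Eq.~(\ref{kkt}) says that $M_j$ is the unique zero of $W_k$. Thus $m_j=0$ for $k+1<j<n$, and $G(I)$ depends only on whether $I$ contains $k+1$ and $n$. It equals $\Phi_k$, $\Phi_{k+1}$ or $\Phi_n$, unless $n\in I$ and $k+1\notin I$. In that case
\[
G(I)=g_{k+1}(M_k+m_n)+(n-k-1)F(m_n),\qquad
\Phi_n=g_{k+1}(M_n)+(n-k-1)F(m_n).
\]
Now $M_k\le M_k+m_n\le M_n$ and $g_{k+1}(M_k)=0$. Convexity of $g_{k+1}$ gives
\[
G(I)\le\max\{(n-k-1)F(m_n),\ \Phi_n\}\le0,
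\]
because $0\le m_n\le\lambda$. \eop

The multipliers describe the optimal trap. Put $u_k=\beta_k+\dots+\beta_d$ and $u_{d+1}=0$. For $1\le i\le d$ let $V_i$ be the continuous function on $[0,u_i]$ with $V_i(0)=0$ and
\begin{equation}
V_i'(t)=F'(M_k-M_{i-1})\quad\text{for }u_{k+1}<t<u_k,\quad i\le k\le d .\label{profile}
\end{equation}
This will be the potential of the $i$th hole, with lengths and energies measured in units of $h$.

\begin{lemma}\label{barrier}
Each $V_i$ is concave and nonnegative, and $V_1(t)\ge t/u_1$. The function $S_k=V_1+\dots+V_k$ satisfies $S_k(u_k)=1$. If $t_1\ge\dots\ge t_k\ge0$ and $t_i\le u_i$ for all $i\le k$, then $\sum_{i\le k}V_i(t_i)\ge S_k(t_k)$.
\end{lemma}

\pf By Lemma~\ref{order} the slope (\ref{profile}) is nonincreasing in $t$. Since $V_i(u_i)=W_{i-1}(M_{i-1})\ge0$, concavity gives $V_i\ge0$. Next, $S_d(u_d)=\beta_d\sigma_d=1$, and for $k<d$
\[
S_k(u_k)=S_k(u_{k+1})+\beta_k\sigma_k=S_k(u_{k+1})+V_{k+1}(u_{k+1})=S_{k+1}(u_{k+1}).
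\]
In particular $V_1(u_1)=1$, and concavity gives the bound on $V_1$.

On a nonempty interval $(u_{n+1},u_n)$ with $n\ge i$, the slope of $S_i$ is the sum of the $i$ largest of $n$ numbers whose total is $\sigma_n>0$. So $S_i$ is increasing. The last claim follows from
\[
\sum_{i\le k}V_i(t_i)=S_k(t_k)+\sum_{i<k}\big[S_i(t_i)-S_i(t_{i+1})\big].
\]
\eop

\section{Many particle motion}\label{many}

Throughout this section $\ell=\ln L$ and $h=\alpha'\ell$ for a fixed $\alpha'>0$. All estimates hold for sufficiently large $L$. The general tools are familiar ones: the coding by Young diagrams \cite{rost}, comparison with a blocked configuration \cite{bbhm}, entropy production \cite{gpv} and path estimates \cite{ds}. The idea of bounding the flow by an equilibrium weight inside one trap appears for $d=1$ in Ref.~\onlinecite{ly}.

\subsection{Ordering and Young diagrams}

We unroll the ring. The positions are then $x_j$, $j\in\mathbb Z$, with $x_{j+1}\ge x_j+d$ and $x_{j+N}=x_j+L$. Each bond of the ring has a forward and a backward Poisson clock, and all processes below are driven by these clocks.

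This coupling preserves the order ``$x_j\le x_j'$ for all $j$''. Indeed, one ring of a clock can violate the order only at an index with $x_j=x_j'$. If rod $j$ of $x'$ is blocked in front, so is rod $j$ of $x$. If rod $j$ of $x$ is blocked behind, so is rod $j$ of $x'$. We allow positions $\pm\infty$, which stand for absent rods. Every auxiliary process will be used only while its hops stay in a region much shorter than $L$, so its clocks are independent.

Start from a semi-infinite jam and let row $j$ of a diagram $\pi$ have as many boxes as the $j$th rod from the free end has been displaced. Then $\pi$ is a Young diagram, and each box is labelled by the bond that was crossed. Labels form progressions of step $1$ along rows and of step $d$ along columns. The dynamics is reversible with weight $e^{-E(\pi)}$. Here $E=\sum_{\rm boxes}\xi$ if the free end is on the right, and $E=-\sum_{\rm boxes}\xi$ if it is on the left.

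We use three facts about diagrams. First, there are at most $e^{3\sqrt n}$ diagrams with $|\pi|=n$ boxes.

Second, a diagram with $n$ boxes is the union of at most $\sqrt n$ diagonal hooks, each made of a piece of a row and a piece of a column. Suppose that every such piece with $k$ boxes has $\sum\xi\le\Delta-vk/2$, where $\Delta\ge0$. Then
\begin{equation}
\sum_{\rm boxes}\xi\le2\Delta\sqrt n-vn/2 .\label{hooks}
\end{equation}

Third, let $\Omega$ be a set of diagrams with at most $s$ boxes that contains the empty diagram. Let $\partial\Omega\subset\Omega$ consist of those diagrams from which $\Omega$ can be left in one hop. Assume that this always requires adding a box. The exit time $\tau$, starting from the empty diagram, satisfies
\begin{equation}
P(\tau\le T)\le T(s+1)\sum_{\pi\in\partial\Omega}e^{-E(\pi)} .\label{exit}
\end{equation}
To see this, note that the transition kernel of the killed chain obeys $P_t(\emptyset,\pi)=e^{-E(\pi)}P_t(\pi,\emptyset)\le e^{-E(\pi)}$, and that at most $s+1$ boxes can be added to $\pi$.

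\subsection{The optimal trap limits the current}

\begin{proposition}\label{upper}
For each $\delta>0$ there is an event of probability $e^{-\kappa_dh+O(\sqrt h)}$, depending on at most $Ch$ consecutive bonds, on which $J\le e^{-(1-C\delta)h}$.
\end{proposition}

\pf \emph{The event.} Let $u_0=1/F'(\lambda)$. Let $\Gamma$ consist of the bonds $0\le x<u_0h$ and the bonds $i-1-dn$ with $1\le i\le d$ and $1\le n\le u_ih$. We require
\begin{equation}
\Big|\sum_{x=0}^{n-1}\xi_x-nF'(\lambda)\Big|\le\delta\sqrt h,\qquad
\Big|\sum_{n'=1}^{n}\xi_{i-1-dn'}-hV_i(n/h)\Big|\le\delta\sqrt h\label{tube}
\end{equation}
for all such sums whose bonds lie in $\Gamma$.

Tilt the law of each $\xi_x$, $x\in\Gamma$, by the factor $e^{\vartheta_x\xi_x-F(\vartheta_x)}$. We take $\vartheta_x=\lambda$ for $x\ge0$, and $\vartheta_{i-1-dn}=M_k-M_{i-1}$ for $u_{k+1}h<n\le u_kh$. Under the tilted law the expressions inside the absolute values in Eq.~(\ref{tube}) have mean $O(1)$. They are built from a bounded number of stretches, each with $O(h)$ independent and identically distributed terms. By Donsker's theorem, the tilted probability of (\ref{tube}) stays above a positive constant depending on $\delta$. On this event, Eq.~(\ref{cost}) gives
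\[
\sum_{x\in\Gamma}\big[\vartheta_x\xi_x-F(\vartheta_x)\big]=(\lambda+\theta_d)h+O(\sqrt h).
\]
This proves the statement on the probability.

\emph{The activation energy.} Start from rods at $0,-d,-2d,\dots$ and no others. The box in column $i$ and row $j$ has label $i-1-d(j-1)$. Let $s_0=\max(u_0,du_1)$. Let $\Omega$ be the set of diagrams with $|\pi|\le s_0h$ and with all labels in $\Gamma$.

For $\pi\in\Omega$, let $n_+$ be the number of boxes with a nonnegative label, and let $n_i$ be the number of boxes in column $i$ with a negative label. Then $n_1\ge n_2\ge\cdots$. With the index of $V_i$ read modulo $d$, define
\[
\overline E(\pi)=F'(\lambda)\,n_++h\sum_{i\ge1}V_i(n_i/h).
\]
All terms are nonnegative. If row $j$ contains a nonnegative label, then $j^2\le|\pi|$. If column $i$ contains a negative label, then $i^2\le d|\pi|$. So $E(\pi)$ consists of at most $C\sqrt h$ of the sums in Eq.~(\ref{tube}), and $|E-\overline E|\le C\delta h$.

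There are three ways to leave $\Omega$ from $\pi$.

(i) The new box has a label $x\ge u_0h$. Then $n_+\ge u_0h$, so $\overline E\ge h$.

(ii) The new box has a label $k-1-dn$ with $1\le k\le d$ and $n>u_kh$. It lies in a column congruent to $k$ modulo $d$, so $n_k\ge n-1>u_kh-1$. Lemma~\ref{barrier} gives $\overline E\ge hS_k(n_k/h)\ge h-C$.

(iii) The size limit is exceeded, so that $|\pi|>s_0h-1$. The columns $1,d+1,2d+1,\dots$ carry at least a fraction $1/d$ of $\sum_in_i$. Since $V_1(t)\ge t/u_1$, we get $\overline E\ge|\pi|/s_0\ge h-C$.

Thus $E\ge(1-C\delta)h$ on $\partial\Omega$. As $|\Omega|\le e^{C\sqrt h}$, Eq.~(\ref{exit}) shows that the mean exit time is $\langle\tau\rangle\ge e^{(1-C\delta)h}$.

\emph{The current.} Label the rods of the ring so that $x_0\le0<x_1$. This configuration lies below the jam just considered, whose rods with positive labels are at $+\infty$. Up to and including time $\tau$, the net number of hops across bond $0$ is therefore at most $s_0h+1$. At time $\tau$ we relabel the rods and start a fresh jam. The successive exit times are independent and identically distributed, so the law of large numbers gives $J\le(s_0h+1)/\langle\tau\rangle$. \eop

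\subsection{No other trap is more effective}

\begin{proposition}\label{lower}
With probability at least $\exp(-L\,\ell^Ce^{-\kappa_dh})$, we have $J\ge\ell^{-C}e^{-h}$.
\end{proposition}

We first list the properties of a good sample. We then show that a closed window of polylogarithmic length sorts itself in a time of about $e^h$, and finally we let such windows push the whole ring forward. The length scales are
\[
b=\lfloor\ell^{1/3}\rfloor,\qquad w=\lceil\ell^3\rceil,\qquad K=\lceil\ell^5\rceil,\qquad \Lambda=\lceil\ell^7\rceil .
\]

\subsubsection{Ways out of a jam}

A \emph{word} is a finite sequence of bonds, read as a sequence of forward hops. Its \emph{sum} is the sum of the corresponding $\xi$'s. Its \emph{height} is the largest partial sum, the empty one included.

A \emph{pattern} consists of holes $y_1<\dots<y_d$, of rods that exactly fill the gaps between them, of $w$ further rods packed immediately to the left of $y_1$, and of a site $x_*$. We denote the positions of all these rods by $X_1>\dots>X_{n_*}$ and require $X_1\le x_*\le X_{n_*}+\ell^8$. For given $X_{n_*}$ there are at most $\ell^C$ patterns. A configuration \emph{shows} the pattern if it contains these rods and holes, and has a rod at $x_*$ with $w$ holes immediately in front of it.

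In such a configuration each of the following $d+1$ words can be executed. Word $0$ advances the rod at $x_*$ by $w$ steps. For $1\le k\le d$, word $k$ carries the first $k$ holes to the left end of the pattern. To be precise, let $a_n$ be the number of the holes $y_i$ to the left of $X_n$. For $n=1,\dots,n_*$ in turn, word $k$ advances the rod at $X_n$ by $\max(k-a_n,0)$ steps. This is possible because, when its turn comes, the holes numbered $a_n+1,\dots,k$ have been gathered in front of it.

Put $\xi_{n,i}=\xi_{X_n+i-a_n-1}$ for $a_n<i\le d$, and
\begin{equation}
T_k(n)=\sum_{n'\le n}\ \sum_{a_{n'}<i\le k}\xi_{n',i}\quad(n\le n_*),\qquad
T_0(n)=\sum_{s=0}^{n-1}\xi_{x_*+d+s}\quad(n\le w-d).
\end{equation}
The height of word $k$ is at most $dA+\max_{n\ge0}T_k(n)$. For fixed $i$, the bonds of the $\xi_{n,i}$ form a progression of step $d$, since $X_{n-1}-X_n=d+a_{n-1}-a_n$. The sum of each word is thus made of progressions with between $w$ and $\ell^8$ terms. Call the pattern \emph{blocking} if $\max_nT_k(n)\ge h$ for all $k=0,\dots,d$.

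\begin{lemma}\label{blocking}
A given pattern is blocking with probability at most $\ell^Ce^{-\kappa_dh}$.
\end{lemma}

\pf The bond of $\xi_{n,i}$ lies in $[X_n,X_n+d-1]$. These bonds are therefore distinct from each other and from those in $T_0$. Fix $n_0,\dots,n_d$, for which there are at most $\ell^C$ choices, and set
\[
Z=\lambda T_0(n_0)+\sum_{k=1}^dm_kT_k(n_k).
\]
If $T_k(n_k)\ge h$ for all $k$, then $Z\ge\kappa_dh$, because the $m_k$ are nonnegative and add up to $\theta_d$. The coefficient of $\xi_{n,i}$ in $Z$ is $t_i(I_n)$, where $I_n=\{k\ge1:n_k\ge n\}$. By Lemma~\ref{subsets},
\[
\ln\EE\,e^Z=n_0F(\lambda)+\sum_n\sum_{i>a_n}F(t_i(I_n))\le0 .
\]
Markov's inequality and a union bound finish the proof. \eop

\subsubsection{Good samples}

From now on a progression has step $1$ or $d$. Call a site $x$ \emph{regular} if every progression of $n$ bonds in $[x-d,x+2b]$ has $\sum\xi\le b^{1/4}-vn/2$. Call the sample \emph{good} if the following hold.

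(G1) Every progression of $n\le\ell^8$ bonds has $\sum\xi\le\ell^2-vn/2$.

(G2) Every interval of at most $\ell^8$ sites contains at most $\ell^3$ irregular sites.

(G3) No pattern is blocking.

Choose $u>0$ with $F(u)\le-uv/2$. A sum of $n$ independent $\xi$'s then exceeds $\Delta-vn/2$ with probability at most $e^{-u\Delta}$. So a given progression violates (G1) with probability at most $e^{-u\ell^2}$.

Likewise, a site is irregular with probability at most $\epsilon_L=Cb^2e^{-ub^{1/4}}$, which is smaller than any power of $1/\ell$. If an interval violates (G2), one residue class modulo $3b$ contains at least $\ell^2$ of its irregular sites. Sites of one class are irregular independently. The probability of this is therefore at most $3b(\ell^8\epsilon_L)^{\ell^2}\le e^{-\ell^2}$.

With Lemma~\ref{blocking}, the probabilities of all the individual violations around the ring add up to at most $L\ell^Ce^{-\kappa_dh}$. Each violation is an increasing event in the independent variables $\xi_x$ and has probability at most $1/2$. By Harris' inequality \cite{harris}, the probability that none occurs is at least the product of the probabilities of their complements. Using $1-t\ge e^{-2t}$ on $[0,1/2]$, we obtain
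\begin{equation}
\PP(\text{good})\ge\exp(-L\,\ell^Ce^{-\kappa_dh}).\label{good}
\end{equation}
For the rest of the proof we fix a good sample.

\subsubsection{Sorting in a closed window}

Confine some rods by reflecting walls to a window of at most $\ell^8$ sites. This chain is reversible for $\mu\propto\exp(-\sum_jU_{x_j})$. For a probability distribution $\nu$ on its configurations put
\[
D(\nu)=\sum\Big(\sqrt{p_x\nu(\eta)}-\sqrt{q_x\nu(\eta')}\Big)^2 .
\]
The sum runs over all forward hops $\eta\to\eta'$, and $x$ is the bond that is crossed.

\begin{lemma}\label{words}
Suppose that a word of length $n$, with sum at most $-g$ and height at most $H$, can be executed from every configuration in a set $\mathcal A$. Then
\[
\nu(\mathcal A)\le2e^{-g}+2n^2e^HD(\nu)/p_* .
\]
\end{lemma}

\pf Let $\mathcal A_s$ be the image of $\mathcal A$ after $s$ hops and let $f_s=\sqrt{\nu(\mathcal A_s)}$. The $s$th hop, across a bond $x$, maps $\mathcal A_{s-1}$ bijectively onto $\mathcal A_s$. The triangle inequality for the Euclidean norm gives $\sqrt{p_x}f_{s-1}\le\sqrt{q_x}f_s+\sqrt D$. Hence $f_{s-1}\le e^{\xi_x/2}f_s+\sqrt{D/p_*}$. Iterating and using $f_n\le1$, we get $f_0\le e^{-g/2}+ne^{H/2}\sqrt{D/p_*}$. \eop

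\begin{lemma}\label{sorting}
Let $B=(\ell^3+1)(b+1+d(w+2))$ and $T=\ell^{C_1}e^h$, with $C_1$ a sufficiently large constant. For every window and every initial configuration there is a time $t\le T$ at which the following has probability at least $1/2$: no rod has both more than $B$ covered sites on its left and more than $B$ holes on its right.
\end{lemma}

\pf Let $\nu_t$ be the distribution at time $t$. Its relative entropy with respect to $\mu$ is nonnegative and is initially at most $-\ln\min\mu\le C\ell^{16}$. Since $(f-f')\ln(f/f')\ge4(\sqrt f-\sqrt{f'})^2$, it decreases at rate at least $4D(\nu_t)$. We may thus choose $t\le T$ such that $\nu=\nu_t$ has $D(\nu)\le C\ell^{16}/T$. We show that two events are unlikely under $\nu$.

\emph{Event 1: there are $w$ adjacent rods somewhere to the left of $w$ consecutive holes.} Such a configuration shows a pattern. Take for $y_1,\dots,y_d$ the first $d$ holes to the right of these rods, and for $x_*$ the last rod before the $w$ holes. By (G3), one of the words of this pattern has height at most $h+dA$. By (G1), its sum is at most $-vw/4$. Summing Lemma~\ref{words} over the patterns in the window, the probability of Event 1 is at most
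\[
\ell^C\big(e^{-vw/4}+e^hD(\nu)\big).
\]

\emph{Event 2: the window contains a regular covered site $x$ and a hole $y$ with $b\le y-x\le2b$.} Let $x'$ be the position of the rod that covers $x$. For each rod in $[x',y]$, count the holes of this interval to its right. These counts are the rows of a Young diagram, which together with $x'$ determines $y$ and the configuration in $[x',y]$. The number of rows is the number of rods, and the first row has as many boxes as there are holes. So the size $n$ of the diagram satisfies $b/(d+1)\le n\le9b^2$.

Push these rods to the right end of the interval, beginning with the rightmost one. This word has one hop for each box, and the bonds form progressions along the rows and columns. Its height is at most $9Ab^2$. By regularity and Eq.~(\ref{hooks}), its sum is at most $2b^{1/4}\sqrt n-vn/2\le-vn/4$. By Lemma~\ref{words}, the probability of Event 2 is at most
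\[
\ell^C\sum_{b/(d+1)\le n\le9b^2}e^{3\sqrt n}\big(e^{-vn/4}+e^{9Ab^2}D(\nu)\big)\le o(1)+e^hD(\nu),
\]
because $b/\ln\ell\to\infty$ and $b^2=o(h)$.

For $C_1$ large, neither event occurs with probability at least $1/2$. Consider such a configuration. By (G2), deleting the irregular sites leaves at most $\ell^3+1$ intervals. Let $x$ be the first covered site of one of them. Every integer that is at least $b$ is a sum of integers in $[b,2b]$. As Event 2 does not occur, all sites of the interval from $x+b$ on are covered. So each interval consists of an empty stretch, at most $b$ further sites, and a covered stretch.

If a rod has more than $B$ covered sites on its left, then more than $d(w+2)$ of them belong to one covered stretch, and these contain $w$ adjacent rods. If it has more than $B$ holes on its right, then $w$ of them are consecutive. Both together would give Event 1. \eop

\subsubsection{From windows to the ring}

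We first show that rods do not retreat far. From any initial configuration of the ring, and for any $j$ and $T'$,
\begin{equation}
P\big(x_j(t)\le x_j(0)-K\text{ for some }t\le T'\big)\le T'e^{-vK/4}.\label{retreat}
\end{equation}
The configuration lies above the jam in which rod $j+i$ is at $x_j(0)+di$ for $i\ge0$ and the other rods are at $-\infty$. For this jam let $\Omega=\{|\pi|\le K-1\}$. Until $\Omega$ is left, rod $j$ has retreated by less than $K$. By (G1) and Eq.~(\ref{hooks}), $E\ge v(K-1)/2-2\ell^2\sqrt K$ on $\partial\Omega$. Now Eq.~(\ref{exit}) gives Eq.~(\ref{retreat}).

Let $x_j^0=\lfloor jL/N\rfloor$, $Y(t)=\min_j(x_j(t)-x_j^0)$ and $T^*=\lceil\ell^2\rceil T$. Start from any configuration and put $s=Y(0)$. Let $\mathcal R$ be the event that $x_i(t)\ge x_i^0+s-K$ for all $i$ and all $t\le T^*$. By Eq.~(\ref{retreat}), it fails with probability at most $NT^*e^{-vK/4}$.

Fix $j$ and put $a_\pm=x^0_{j\pm\Lambda}+s-K$. The window $[a_-,a_+-1]$ has at most $\ell^8$ sites. Divide $[0,T^*]$ into periods of length $T$. At the beginning of each period, start a closed system in this window with the rods $j-\Lambda,\dots,j+\Lambda-1$ packed against its left wall.

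On $\mathcal R$ this system starts below the true rods and stays below them. The left wall cannot break the order, because the true rod $j-\Lambda$ never goes to the left of $a_-$. The true rod $j+\Lambda$ cannot break it either, because it never enters the window.

In the closed system, rod $j$ has $d\Lambda>B$ covered sites on its left. By Lemma~\ref{sorting}, in each period, independently and with probability at least $1/2$, there is a time at which it has at most $B$ holes on its right. Its position is then at least
\[
a_+-d\Lambda-B\ \ge\ x_j^0+s+\Lambda(L/N-d)-1-K-B\ \ge\ x_j^0+s+K+1 .
\]
Here we used $L/N\to d/\rho>d$ and $K+B=o(\Lambda)$. Apply Eq.~(\ref{retreat}) once more, from the first time at which the true rod $j$ is at or beyond $x_j^0+s+K+1$. A union bound over the $N$ rods gives
\[
P\big(Y(T^*)<s+1\big)\le N\big(2^{-\ell^2}+2T^*e^{-vK/4}\big).
\]
This is smaller than any power of $1/L$.

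In any case $Y$ decreases by no more than the number of clock rings, a Poisson variable of mean at most $2LT^*$. By the Cauchy--Schwarz inequality, the mean of $Y(T^*)-Y(0)$ is thus at least $1/2$, for every initial configuration. By the Markov property, the mean displacement of each rod grows asymptotically at rate at least $1/(2T^*)$. The total mean displacement of the $N$ rods grows at rate $LJ$. Hence
\[
J\ge\frac{N}{2LT^*}\ge\ell^{-C}e^{-h}.
\]
Together with Eq.~(\ref{good}), this proves Proposition~\ref{lower}. \eop

\subsection{Distribution of the current}

We can now prove Theorem~\ref{main}. Fix $0<\epsilon<\alpha$. Proposition~\ref{lower} with $h=(\alpha-\epsilon)\ell$ gives
\[
\PP(J>L^{-\alpha})\ge\exp\big(-L^{1-\kappa_d(\alpha-\epsilon)+o(1)}\big).
\]
For the opposite bound take $h=(\alpha+\epsilon)\ell$ in Proposition~\ref{upper}, with $\delta$ so small that $(1-C\delta)(\alpha+\epsilon)\ge\alpha$. The ring has room for $\lfloor L/(Ch)\rfloor$ independent translates of the trap event, and each of them forces $J\le L^{-\alpha}$. Therefore
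\[
\PP(J>L^{-\alpha})\le\exp\big(-L^{1-\kappa_d(\alpha+\epsilon)+o(1)}\big).
\]
Letting $\epsilon\to0$ yields Eq.~(\ref{law}). \eop

\section{Dependence on the disorder and on the particle size}\label{size}

\subsection{General bounds}

We prove parts (a) and (b) of Theorem~\ref{exponent}. Clearly $\theta_1=\lambda$. For $d\ge2$, the point $M_1=\dots=M_{d-1}=\lambda/2$, $M_d=\lambda+\epsilon$ is feasible for small $\epsilon>0$, so $\theta_d>\lambda$. For any feasible point, Eq.~(\ref{jensen}) gives
\[
\overline M_{k+1}-\overline M_k=\frac{M_k-\overline M_k}{k+1}\le\frac{\lambda}{k+1}.
\]
Since $\overline M_1=0$, we get $M_d\le\lambda+\overline M_d\le\lambda\sum_{k\le d}1/k$. This proves (a) and Eq.~(\ref{harm}).

For (b), note that $\Phi_d\ge F(M_d)+(d-1)F(\theta_{\min})$, so $\theta_d\le\theta^*$. Suppose that $\theta^*-\theta_{\min}\le\lambda$, and take $M_1=\dots=M_{d-1}=\theta^*-\theta_{\min}$ and $M_d=\theta^*$. Then $\Phi_k=F(\theta^*-\theta_{\min})\le0$ for $k<d$, and $\Phi_d=0$. Hence $\theta_d=\theta^*$. \eop

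In the latter case the profile (\ref{profile}) is very simple. The sublattice of the first hole rises steeply and the other $d-1$ sublattices are flat, as in the example of Sec.~\ref{single}.

\subsection{Binary disorder}

Let $(p,q)=(r,1)$ with probability $c<1/2$ and $(p,q)=(1,r)$ otherwise, where $0<r<1$. Up to orientation, this is the bimodal distribution of Ref.~\onlinecite{jsi}. With $a=\ln(1/r)$ and $s=2\sqrt{c(1-c)}$ one has
\[
a\lambda=\ln(c^{-1}-1),\qquad F(\theta)=\ln\big[s\cosh\big(a(\theta-\lambda/2)\big)\big].
\]
Thus $\theta_{\min}=\lambda/2$ and $\cosh(a\lambda)=2s^{-2}-1$. Theorem~\ref{exponent}(b) gives
\begin{equation}
z\kappa_d=\frac32+\frac{\operatorname{arccosh}(s^{-d})}{\ln(c^{-1}-1)}
\qquad\text{whenever } s^{-d}\le2s^{-2}-1 .\label{binary}
\end{equation}
The condition always holds for $d=2$. It holds for $d=3$ if $s\ge(\sqrt5-1)/2$.

For dimers, $z\kappa_2$ tends to $5/2$ as $c\to0$ and to $(3+\sqrt2)/2$ as $c\to1/2$, whereas Eq.~(\ref{pred}) would require the value $3$. Since $r$ can be adjusted to keep $z$ fixed, the exponent is not determined by $z$ and $d$. For the two parameter sets considered in Ref.~\onlinecite{jsi}, Eq.~(\ref{binary}) gives the following values.
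\begin{center}
\begin{tabular}{cccc|cc}
$d$&$c$&$r$&$z$&\ predicted $z/(1+d)$\ &\ exact $1/\kappa_d$\\ \hline
2&\ 0.2\ &\ 0.3\ &\ 0.87\ &0.29&0.39\\
3&0.3&0.3&1.42&0.36&0.59
\end{tabular}
\end{center}

\subsection{Long particles}

It remains to prove Theorem~\ref{exponent}(c). For $s>0$, integration by parts gives
\begin{equation}
s^2\int_0^\infty F(y)e^{-sy}dy=s\int_0^\infty F'(y)e^{-sy}dy=-v+\int_0^\infty F''(y)e^{-sy}dy .\label{laplace}
\end{equation}
The right side decreases strictly from $F'(\infty)>0$ to $-v$. So $\gamma$ exists and is unique.

\emph{Upper bound.} Let $M$ be a maximizer, which is nondecreasing by Lemma~\ref{order}. Write $t_+=\max(t,0)$ and put
\[
\Psi(t)=\sum_{i=0}^{d-1}F\big((t-M_i)_+\big),\qquad Q(t)=\sum_{i=0}^{d-1}(t-M_i)_+ .
\]
The function $\Psi$ is convex on each interval $[M_{k-1},M_k]$, and $\Psi(M_k)=\Phi_k\le0$. Hence $\Psi\le0$ on $[0,\theta_d]$. By Taylor's formula for $F$, this reads
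\begin{equation}
vQ(t)\ge\int_0^\infty F''(y)\,Q(t-y)\,dy,\qquad0\le t\le\theta_d .\label{renewal}
\end{equation}
Fix $0<s<\gamma$ and choose $R$ with $\int_0^RF''(y)e^{-sy}dy>v$. We may assume $\theta_d\ge1$. The minimum of $e^{-st}Q(t)$ over $[1,\theta_d]$ is positive. By Eq.~(\ref{renewal}) it cannot be attained at any $t\ge R+1$. Since $Q\ge1$ on this interval, the minimum is at least $e^{-s(R+1)}$. Therefore
\[
d\,\theta_d\ge Q(\theta_d)\ge e^{s(\theta_d-R-1)}.
\]
By part (a), $\ln\theta_d=o(\ln d)$. Hence $\limsup\theta_d/\ln d\le1/s$.

\emph{Lower bound.} Fix $s>\gamma$ and a positive integer $n_0$. For $i\ge0$ take
\[
M_i=s^{-1}\big(\ln[(i+1)/n_0]\big)_+ .
\]
The number of these points in $[0,t]$ is $\lfloor n_0e^{st}\rfloor$. With $t=M_k$, and using $|F'|\le A$,
\[
\Phi_k=\int_0^tF'(y)\big\lfloor n_0e^{s(t-y)}\big\rfloor dy\le n_0e^{st}\int_0^tF'(y)e^{-sy}dy+At .
\]
As a function of $t$, the last integral starts with slope $-v$, decreases, and then increases to a limit that is negative by Eq.~(\ref{laplace}). Its product with $e^{st}$ is therefore at most $-c_st$ for some $c_s>0$. For $n_0\ge A/c_s$ all constraints hold, whatever $d$ is. Thus $\theta_d\ge s^{-1}\ln(d/n_0)$.

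Letting $s\to\gamma$ in both bounds proves (c). \eop

\section{Discussion}

We have found the exponent of the stationary current for hard rods of any length in a biased random medium. The general picture of Ref.~\onlinecite{jsi} survives. A single rare region of logarithmic length limits the current, the exponent does not depend on the density, and on the logarithmic scale the distribution has extreme value form.

What changes for $d\ge2$ is the nature of that region. The estimate (\ref{pred}) lets all $d$ sublattices rise together, so that stopping the holes has probability $e^{-d\lambda h}$. But holes cannot overtake, so a hole that is held back also holds back those behind it. The later sublattices only have to be unfavorable enough that their holes do not push the earlier ones through. This raises the probability to $e^{-\theta_dh}$, with $\theta_d$ of order $\ln d$.

Our statements are asymptotic. The proof leaves room for slowly varying factors in $J$, and it gives neither a limit law for a rescaled current nor the system size at which the true exponent becomes visible. The finite-size data presented in Ref.~\onlinecite{jsi} in support of Eq.~(\ref{pred}) cannot reflect the limit $L\to\infty$, but we have not analyzed that crossover. We have also assumed rates bounded away from zero and a nonzero average bias. Finally, the scaling argument for coarsening in Refs.~\onlinecite{krug,jsi} suggests a dynamical exponent $1+1/\kappa_d$ for rods. This is not proved here.

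\begin{thebibliography}{99}
\bibitem{solomon} F. Solomon, Ann. Probab. \textbf{3}, 1 (1975).
\bibitem{kks} H. Kesten, M. V. Kozlov, and F. Spitzer, Compositio Math. \textbf{30}, 145 (1975).
\bibitem{tb} G. Tripathy and M. Barma, Phys. Rev. E \textbf{58}, 1911 (1998).
\bibitem{krug} J. Krug, Braz. J. Phys. \textbf{30}, 97 (2000); arXiv:cond-mat/9912411.
\bibitem{jsi05} R. Juh\'asz, L. Santen, and F. Igl\'oi, Phys. Rev. Lett. \textbf{94}, 010601 (2005); arXiv:cond-mat/0404575.
\bibitem{jsi} R. Juh\'asz, L. Santen, and F. Igl\'oi, \emph{Partially asymmetric exclusion processes with sitewise disorder}, Phys. Rev. E \textbf{74}, 061101 (2006); arXiv:cond-mat/0607366.
\bibitem{bece} R. A. Blythe, M. R. Evans, F. Colaiori, and F. H. L. Essler, J. Phys. A \textbf{33}, 2313 (2000).
\bibitem{mgp} C. T. MacDonald, J. H. Gibbs, and A. C. Pipkin, Biopolymers \textbf{6}, 1 (1968).
\bibitem{lc} G. Lakatos and T. Chou, J. Phys. A \textbf{36}, 2027 (2003).
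\bibitem{j07} R. Juh\'asz, \emph{Anomalous transport in disordered exclusion processes with coupled particles}, arXiv:0709.3982.
\bibitem{j11} R. Juh\'asz, \emph{Mean field treatment of exclusion processes with random-force disorder}, arXiv:1109.3984.
\bibitem{cl} L. Chayes and T. M. Liggett, \emph{One dimensional nearest neighbor exclusion processes in inhomogeneous and random environments}, arXiv:math/0701180.
\bibitem{schmid} D. Schmid, \emph{Mixing times for the simple exclusion process in ballistic random environment}, arXiv:1806.03937.
\bibitem{ly} H. Lacoin and S. Yang, \emph{Mixing time for the asymmetric simple exclusion process in a random environment}, arXiv:2102.02606.
\bibitem{rock} R. T. Rockafellar, \emph{Convex Analysis} (Princeton University Press, 1970), Sec. 28.
\bibitem{rost} H. Rost, Z. Wahrsch. Verw. Gebiete \textbf{58}, 41 (1981).
\bibitem{bbhm} I. Benjamini, N. Berger, C. Hoffman, and E. Mossel, Trans. Amer. Math. Soc. \textbf{357}, 3013 (2005).
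\bibitem{gpv} M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. \textbf{118}, 31 (1988).
\bibitem{ds} P. Diaconis and D. Stroock, Ann. Appl. Probab. \textbf{1}, 36 (1991).
\bibitem{harris} T. E. Harris, Proc. Cambridge Philos. Soc. \textbf{56}, 13 (1960).
\end{thebibliography}

\end{document}
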